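\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PS}{\mathrm{PSPACE}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cost}{cost}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Counting Isolated Solutions to Arbitrary Binomial Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

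\begin{document}

\begin{abstract}
We determine the complexity of counting the isolated complex solutions of $m$ binomials in $n$ variables with rational coefficients, with no finiteness or genericity hypothesis. Finiteness can be decided in polynomial time, and counting without multiplicity is $\#P$-complete. Counting with multiplicity is $\#P$-complete for $m=n$, which extends a theorem of Cattani and Dickenstein, but it is $\PS$-complete as soon as $m=n+1$. This is so even for the section of a quadratic binomial complete intersection by a hyperplane $x_i=x_j$.
\end{abstract}

\maketitle

\section{Introduction}

A {\em binomial system} is a system of polynomial equations with two terms each. Its solutions in the torus are governed by integer linear algebra \cite{es}, and its affine solution set is a union of such toric pieces \cite{es,av}. The ideal that it generates is a more complicated object, since it encodes the word problem of a commutative monoid \cite{mm}. Counting solutions with multiplicity involves both aspects.

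We consider systems
\begin{equation}\label{system}
p_j\ =\ x^{\alpha_j}-c_jx^{\beta_j},\qquad j=1,\dots,m,
\end{equation}
where $\alpha_j\ne\beta_j$ lie in $\N^n$ and $c_j\neq0$. Unless we say otherwise, the $c_j$ are rational. All data are written in binary. Let $\JJ\subset\C[x_1,\dots,x_n]$ be the ideal generated by the $p_j$ and $\VV\subset\C^n$ its variety. An isolated point $\lambda\in\VV$ has multiplicity $\mu_\lambda:=\dim(\C[x]/\JJ)_\lambda$, and we write $\mu$ for the multiplicity of the origin. Set
\[
D:=\#\{\lambda\in\VV \text{ isolated}\},\qquad d:=\sum_{\lambda\text{ isolated}}\mu_\lambda .
\]
If $\VV$ is finite, then $d=\dim\C[x]/\JJ$. If $m<n$, then $d=D=0$.

Cattani and Dickenstein \cite{cd} studied the case $m=n$. They showed that one can decide in polynomial time whether $\VV$ is finite and non-empty for generic coefficients. For such complete intersections they computed $\mu$ in polynomial time, gave combinatorial formulas for $d$ and $D$, and proved that computing either number is $\#P$-complete \cite[Theorem~4.3]{cd}. We remove the hypotheses on the coefficients, on the dimension of $\VV$ and on the number of equations. The outcome, proved in Theorems~\ref{decide} and~\ref{main}, is as follows.
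\[
\begin{array}{l|c|c}
 & m=n & m=n+1,\ n+2,\ \dots\\ \hline
\text{Is $\VV$ finite?} & \text{polynomial time} & \text{polynomial time}\\
D & \#P\text{-complete} & \#P\text{-complete}\\
d & \#P\text{-complete} & \PS\text{-complete}\\
\mu & \text{polynomial time} & \PS\text{-complete}
\end{array}
\]
Completeness refers to polynomial-time Turing reductions. Thus the theorem of Cattani and Dickenstein holds for $D$ in full generality and for $d$ for all square systems. Unless $P^{\#P}=\PS$, it fails for $d$ after adding a single equation.

In Section~\ref{sec:isolated} we show that finiteness of $\VV$, and the property that a given point is isolated, can each be tested on $n$ of the $2^n$ coordinate tori. Section~\ref{sec:number} deals with multiplicities. For $m=n$ we reduce their computation to the generic case treated in \cite{cd}. We then attach a system of $n+1$ binomials to a finite abelian group, and express its multiplicity through the least cost of a basis in an exponentially large family of vectors (Theorem~\ref{formula}).

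Section~\ref{sec:complexity} contains the main result, the lower bound for $m=n+1$. Polynomial space lower bounds are known for homogeneous ideal membership \cite{mayr} and for the Hilbert polynomial \cite{bl}. They come from simulating a machine by commutative relations, with no constraint on the number of equations. With only one equation to spare we must proceed differently. A triangular set of binomials evaluates a Boolean circuit, in the spirit of the abelian networks of Holroyd, Levine and Winkler \cite{hlw}. The two remaining binomials give the horizontal and vertical edges of a grid graph described by that circuit. The number $d$ also receives contributions from exponentially many other graphs, over which we have no control. We cancel all but one of them by taking a second difference in an exponent, and we handle the last one by duality. This reduction works over every field and for all non-zero coefficients, in particular for generic ones.

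Section~\ref{sec:applications} gives applications to commutative monoids and to differential equations. It also compares our lower bound with the recent upper bound of Andrews, Garg and Schost \cite{ags} for counting the distinct solutions of arbitrary polynomial systems.

\section{Isolated solutions and closed sets}\label{sec:isolated}

We sort the solutions according to their supports, as in \cite{es}. Write $[n]=\{1,\dots,n\}$.

\begin{definition}
A set $U\subset[n]$ is {\em closed} if, for every $j$, we have $\supp\alpha_j\subset U$ exactly when $\supp\beta_j\subset U$. In that case $E(U)$ denotes the set of those $j$ for which both inclusions hold, $B_U$ denotes the matrix with rows $\alpha_j-\beta_j\in\Z^U$, $j\in E(U)$, and
\[
T_U:=\{x\in(\C^*)^U : x^{\alpha_j-\beta_j}=c_j\text{ for all } j\in E(U)\}.
\]
\end{definition}

The support of a solution is closed, and the solutions with closed support $U$ are the points of $T_U$, extended by zero. Every set $U$ lies in a smallest closed set $\cl(U)$. We find it in polynomial time by repeatedly adding $\supp\beta_j$ when $\supp\alpha_j$ is already present, and vice versa. If $W\subset U$ are closed, then $E(W)\subset E(U)$. Hence restriction of coordinates gives maps
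\begin{equation}\label{restrict}
T_U\to T_W,\qquad \ker B_U\to\ker B_W .
\end{equation}

Recall from \cite[\S2]{es} that a system $x^{b_j}=\gamma_j$ has a solution in the torus if and only if $\prod_j\gamma_j^{\nu_j}=1$ for all $\nu$ in a basis of the lattice of integer relations among the $b_j$. Its solution set is then equidimensional, of codimension equal to the rank of the $b_j$.

In order to compute with solutions, we find in polynomial time pairwise coprime integers $q_1,\dots,q_t>1$ such that every $|c_j|$ is a product of integer powers of them \cite{bds}. Let $\Gamma\subset\C^*$ be the group of all numbers $e^{2\pi i\theta}q_1^{r_1}\cdots q_t^{r_t}$ with $\theta\in\Q\cap[0,1)$ and $r_l\in\Q$. Such a number determines the tuple $(\theta,r_1,\dots,r_t)$, which we write in lowest terms and call its {\em name}.

\begin{lemma}\label{names}
Given the names of $\gamma_j\in\Gamma$, we can decide in polynomial time whether a system $x^{b_j}=\gamma_j$ has a solution in the torus. If $T_U$ is finite, the coordinates of its points lie in $\Gamma$ and have names of polynomial length.
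\end{lemma}

\begin{proof}
A basis of the relation lattice is computable in polynomial time \cite{kb}, and each condition $\prod\gamma_j^{\nu_j}=1$ is a linear condition on names in $\Q/\Z\times\Q^t$. If $T_U$ is finite and non-empty, then $B_U$ has a minor $\Delta\ne0$ of order $|U|$. By Cramer's rule, for $\lambda\in T_U$ each $\lambda_l^\Delta$ is a product of powers of the $c_j$ whose exponents are, up to sign, minors of $B_U$. This gives the second assertion.
\end{proof}

If $T_U$ is infinite, none of its points is isolated. The remaining case is covered by part (2) of the next proposition. Conditions (a) and (b) are the usual test for lying in the closure of a torus coset (cf.\ \cite[\S4.3]{girsw}). What matters here is that few sets $W$ have to be tried.

\begin{proposition}\label{criterion}
\textup{(1)} $\VV$ is infinite if and only if, for some $i\in[n]$, the set $W=\cl(\{i\})$ satisfies $T_W\neq\emptyset$ and $\ker B_W\ne0$.

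\textup{(2)} Let $T_U$ be finite and $\lambda\in T_U$. Then $\lambda$ fails to be isolated in $\VV$ if and only if, for some $i\notin U$, the set $W=\cl(U\cup\{i\})$ satisfies:
\begin{itemize}
\item[(a)] $\lambda$ is the restriction of a point $\gamma\in T_W$;
\item[(b)] some rational $v\in\ker B_W$ vanishes on $U$ and is positive on $W\setminus U$.
\end{itemize}
\end{proposition}

\begin{proof}
The condition in (1) is clearly sufficient. If $\VV$ is infinite, there are a closed set $U$ with $T_U\ne\emptyset$ and a vector $v\in\ker B_U$ with some $v_i\ne0$. Then $W=\cl(\{i\})\subset U$, and we apply (\ref{restrict}).

If (a) and (b) hold, we may take $v$ integral, and the solutions $(\gamma_lt^{v_l})_{l\in W}$ tend to $\lambda$ as $t\to0$. Conversely, if $\lambda$ is not isolated, there is a non-constant analytic arc $x(t)$ in $\VV$ with $x(0)=\lambda$. Let $U'$ be the support of $x(t)$ for small $t\neq0$. It is closed, and it contains $U$ strictly because $T_U$ is finite. For $l\in U'$, let $\gamma_lt^{v_l}$ be the lowest term of $x_l(t)$. Comparing lowest terms in the equations gives $\gamma\in T_{U'}$ and $v\in\ker B_{U'}$. Moreover, $\gamma=\lambda$ and $v=0$ on $U$, while $v>0$ on $U'\setminus U$. Choose any $i\in U'\setminus U$ and restrict $\gamma$ and $v$ to $W\subset U'$.
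\end{proof}

\begin{theorem}\label{decide}
For arbitrary $m$ and arbitrary non-zero rational coefficients, we can decide in polynomial time whether $\VV$ is finite. The same holds for deciding whether a point, given by its support and the names of its non-zero coordinates, is an isolated point of $\VV$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{criterion}. Membership in $T_U$ is checked on names, and finiteness of $T_U$ is then a rank condition. The conditions $T_W\ne\emptyset$ and (a) are decided by Lemma~\ref{names}, and (b) is a linear program.
\end{proof}

\begin{example}
By contrast, it is NP-complete to decide whether there is an isolated solution, even for $m=n$. Membership in NP follows from Lemma~\ref{names} and Theorem~\ref{decide}. For hardness we adapt Bayer's encoding of colorings by roots of unity \cite{bayer}. Given a graph, take a binomial $x_v^3-1$ for each vertex $v$ and a binomial $y_ex_v-y_ex_{v'}$ for each edge $e=vv'$. The variable $y_e$ is free if $x_v=x_{v'}$ and vanishes otherwise. So the isolated solutions correspond to the proper $3$-colorings.
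\end{example}

\section{Computing the multiplicities}\label{sec:number}

\subsection{Reduction to the origin}

Let $\lambda$ be an isolated solution with support $U$, and put $L=[n]\setminus U$. Since $\rk B_U=|U|$, the Jacobian criterion shows that the $p_j$ with $j\in E(U)$ generate the maximal ideal of the local ring of $\C^U$ at $\lambda$. We may therefore substitute $x_l=\lambda_l$ for $l\in U$. Thus $\mu_\lambda$ is the multiplicity of the origin of $\C^L$ as an isolated solution of
\begin{equation}\label{local}
x^{\alpha'_j}-c'_jx^{\beta'_j},\qquad j\notin E(U).
\end{equation}
Here $c_j'\in\Gamma$, and $\alpha_j',\beta_j'$ are the restrictions of $\alpha_j,\beta_j$ to $L$. These restrictions are non-zero, but they may be equal. If $L=\emptyset$ then $\mu_\lambda=1$, so we assume $L\neq\emptyset$.

We use the following result of Cattani and Dickenstein; see \cite[Theorems~2.6, 3.2, 3.5, 3.10 and the beginning of \S4]{cd}.
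\begin{quote}
$(*)$ Consider a square binomial system whose exponent vectors are all non-zero. Suppose that, for each set $K$ of variables, at most $|K|$ of the binomials involve a variable from $K$ in both of their monomials. Then for generic coefficients the system has finitely many solutions, and its multiplicity at the origin is computable from the exponents in polynomial time.
\end{quote}

\begin{proposition}\label{square}
If $m=n$, the multiplicity of an isolated solution depends only on its support and on the exponents of the system. It can be computed in polynomial time.
\end{proposition}

\begin{proof}
We have $|E(U)|\ge\rk B_U=|U|$, so (\ref{local}) has at most $|L|$ equations. By Krull's theorem it has exactly $|L|$, and none of them vanishes identically. If $\alpha_j'=\beta_j'$, we may therefore replace the $j$-th equation by $x^{\alpha_j'}(1-x_l)$, for any $l\in L$, without changing the local ideal. We obtain a square binomial system; call its coefficient vector $c^0$. It satisfies the hypothesis of $(*)$. Otherwise fewer than $|L|-|K|$ equations would survive on the subspace where the variables in $K$ vanish, and the origin would not be isolated.

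It remains to see that $c^0$ gives the generic multiplicity. We claim that every pair $(c,x)$ close enough to $(c^0,0)$, such that $x$ solves the system with coefficients $c$, has $x=0$. If not, there is an analytic arc $(c(t),x(t))$ of such pairs that starts at $(c^0,0)$ and has $x(t)\not\equiv0$. Replace each non-zero $x_l(t)$ by its lowest term. The result is a non-constant curve of solutions through the origin for the fixed coefficients $c^0$, which is impossible.

As the system is square, the number of its solutions in a small ball about the origin, counted with multiplicity, is constant for $c$ near $c^0$. By the claim, this number is the multiplicity of the origin. A neighborhood of $c^0$ contains generic coefficients, so $(*)$ applies.
\end{proof}

For general $m$ we use the standard description of a binomial quotient by classes of monomials (cf.\ \cite{es,dmm}).

\begin{proposition}\label{space}
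For arbitrary $m$, the numbers $\mu_\lambda$ and $d$ can be computed in polynomial space.
\end{proposition}

\begin{proof}
Let $\rho$ be the $n$-th power of the largest degree in (\ref{system}). B\'ezout's inequality, applied to $|L|$ general linear combinations of the equations (\ref{local}), gives $\mu_\lambda\le\rho$. So $\mu_\lambda$ is the colength of the ideal generated by (\ref{local}) and $\mm^\rho$, where $\mm$ is the ideal of the origin.

Form a graph whose vertices are the monomials of degree less than $\rho$, together with one vertex $\infty$ that stands for all other monomials. Join $x^{\gamma+\alpha_j'}$ to $x^{\gamma+\beta_j'}$ by an edge, labeled $c_j'$ in this direction and $1/c_j'$ in the other. A connected component contributes one dimension to the quotient if it avoids $\infty$ and the labels along each of its cycles have product $1$. Otherwise it contributes nothing.

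A path to $\infty$, or a path to a cycle with product different from $1$ followed by that cycle, can be guessed one step at a time. Its length is at most exponential. We only need to store a few vertices, a step counter and the net number of uses of each equation, and the product is tested on names. By Savitch's theorem we can thus decide in polynomial space whether a vertex is the lexicographically first one of a contributing component. Counting these vertices gives $\mu_\lambda$. Running over all supports and all names of the length allowed by Lemma~\ref{names}, and using Theorem~\ref{decide}, gives $d$.
\end{proof}

\subsection{Systems attached to finite groups}\label{sub:groups}

In this subsection $k$ is any algebraically closed field, and solutions and multiplicities are taken over $k$.

\begin{definition}
A {\em binary basis} of a finite abelian group $G$ is a sequence $e_1,\dots,e_N$ with the following two properties. Every $g\in G$ is uniquely of the form $\sum_is_i(g)e_i$ with {\em digits} $s_i(g)\in\{0,1\}$, and $s_j(2e_i)=0$ for $j\le i$. Given positive integers $w_1,\dots,w_N$, we put $w(g):=\sum_is_i(g)w_i$. These weights are {\em admissible} if $w(2e_i)\le2w_i$ for all $i$.
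\end{definition}

Write $s(g)$ for the vector of digits and set $\omega:=e_1+\dots+e_N$. Then
\begin{equation}\label{complement}
s_i(\omega-g)=1-s_i(g),\qquad w(\omega-g)=w(\omega)-w(g).
\end{equation}
Fix admissible weights. Let $u$ be a variable, $M:=4|G|$ and $\tau:=u^M$. Let $S$ be the quotient of $k[u,x_1,\dots,x_N]$ by the $N$ binomials
\begin{equation}\label{carry}
x_i^2-\tau^{2w_i-w(2e_i)}x^{s(2e_i)},\qquad i=1,\dots,N.
\end{equation}
We denote by $[g]$ the basis elements of the group algebra $k[u][G]$.

\begin{lemma}\label{free}
The substitution $x_i\mapsto\tau^{w_i}[e_i]$ identifies $S$ with the free $k[u]$-submodule of $k[u][G]$ with basis $\tau^{w(g)}[g]$, $g\in G$.
\end{lemma}

\begin{proof}
The substitution kills (\ref{carry}). Rewriting $x_i^2$ by means of (\ref{carry}) lowers the exponent of $x$ lexicographically, so the monomials $x^{s(g)}$ span $S$ over $k[u]$. Their images $\tau^{w(g)}[g]$ are linearly independent.
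\end{proof}

In particular, for $\ell\ge w(\omega)$ the element $\tau^\ell[g]$ is represented by the monomial $\tau^{\ell-w(g)}x^{s(g)}$. Now fix $a,b,g_1,g_2\in G$ with $b\ne0$, and $c,c'\in k^*$. Set
\[
\xi:=1-cu[a],\qquad \eta:=1-c'[b],\qquad h:=2w(\omega)+2 .
\]
For integers $\varepsilon\ge-2$, the elements
\begin{equation}\label{moves}
P_\varepsilon:=\tau^{h+\varepsilon-w(g_1)}[-g_1]\,\xi,\qquad Q:=\tau^{h-w(g_2)}[-g_2]\,\eta
\end{equation}
are then represented by binomials. For $\varepsilon\in\{-1,0,1\}$, let $\Sigma_\varepsilon$ be the system formed by (\ref{carry}), $P_\varepsilon$ and $Q$. It has $N+2$ binomials in $N+1$ variables. We denote its invariants $d$ and $\mu$ by $d_\varepsilon$ and $\mu_\varepsilon$.

Let $\EE$ be the indexed family of the $2|G|$ vectors $\xi_g:=[g]\xi$ and $\eta_g:=[g]\eta$ in the $k(u)$-vector space $k(u)[G]$. We give them the costs
\begin{equation}\label{costs}
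\cost(\xi_g):=h+w(g_1+g)-w(g_1),\qquad \cost(\eta_g):=h+w(g_2+g)-w(g_2),
\end{equation}
which are all at least $2$. The determinant of the $\xi_g$ is congruent to $1$ modulo $u$. So they form a basis, and $\xi$ is invertible in $k(u)[G]$. Let $C_\varepsilon$ be the least total cost of a basis contained in $\EE$, after $\varepsilon$ has been added to the cost of every $\xi_g$.

\begin{theorem}\label{formula}
The binomials \textup{(\ref{carry})} and $P_\varepsilon$ have finitely many common zeros. The number $d_\varepsilon-\mu_\varepsilon$ does not depend on $\varepsilon$, and
\[
\mu_\varepsilon=M\Big(C_\varepsilon-\sum_{g\in G}w(g)\Big)+\theta_\varepsilon,\qquad\text{where } 0\le\theta_\varepsilon\le|G|.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{free}, the ideal $P_\varepsilon S$ is spanned over $k[u]$ by the vectors $\tau^{\cost(\xi_g)+\varepsilon}\xi_g$, and $QS$ is spanned by the vectors $\tau^{\cost(\eta_g)}\eta_g$. The first family has full rank, so $S/P_\varepsilon S$ is finite-dimensional.

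By descending induction on $i$, the only zero of (\ref{carry}) with $u=0$ is the origin. Hence $d_\varepsilon-\mu_\varepsilon=\dim S[u^{-1}]/(P_\varepsilon,Q)$, and changing $\varepsilon$ only multiplies $P_\varepsilon$ by a unit of $S[u^{-1}]$.

For the same reason, $\mu_\varepsilon$ is the length of $S/(P_\varepsilon,Q)$ after localizing $k[u]$ at $(u)$. This length is the least order in $u$ of a maximal minor of the matrix that expresses the spanning vectors in the basis of Lemma~\ref{free}. The non-zero minors correspond to the bases $X\subset\EE$. If $X$ has shifted cost $C$, its minor is $\tau^{C-\sum w(g)}\det X$, where $\det X$ is computed in the basis $[g]$. Since $\det X$ is a non-zero polynomial in $u$ of degree at most $|G|$, the formula follows.
\end{proof}

Let $r(i,j)$ be the rank of the family consisting of the $\xi_g$ of cost at most $i$ and the $\eta_g$ of cost at most $j$, with the unshifted costs (\ref{costs}). Put
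\[
\kappa_\ell:=r(\ell,\ell-1)+r(\ell-1,\ell)-r(\ell,\ell)-r(\ell-1,\ell-1).
\]
Note that $\kappa_\ell=0$ unless $\ell$ is both the cost of some $\xi_g$ and the cost of some $\eta_{g'}$.

\begin{proposition}\label{second}
We have $2C_0-C_1-C_{-1}=\sum_\ell\kappa_\ell$. Moreover, $\kappa_h=\kappa_{h^*}$, where $h^*:=h+w(\omega)-w(g_1)-w(g_2)$.
\end{proposition}

\begin{proof}
The greedy algorithm produces a basis of least shifted cost. This basis has $|G|-r(\ell-\varepsilon,\ell)$ members of shifted cost greater than $\ell$. Therefore $C_\varepsilon=\sum_{\ell\ge0}(|G|-r(\ell-\varepsilon,\ell))$, and
\begin{align*}
C_0-C_1&=\sum_\ell\big(r(\ell-1,\ell)-r(\ell,\ell)\big),\\
C_0-C_{-1}&=\sum_\ell\big(r(\ell,\ell-1)-r(\ell-1,\ell-1)\big).
\end{align*}
Adding these gives the first assertion.

For the second, let $t:=\omega-g_1-g_2$ and define an involution $\sigma$ of $\EE$ by $\sigma\xi_g=\eta_{t-g}$ and $\sigma\eta_g=\xi_{t-g}$. By (\ref{complement}), the costs of a member and of its image add up to $h+h^*$. We claim that every subfamily $X\subset\EE$ satisfies
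\begin{equation}\label{duality}
|X|-\rk X=|G|-\rk\sigma(\EE\setminus X).
\end{equation}
A linear relation among the members of $\EE$ is a pair $y,z\in k(u)[G]$ with $y\xi+z\eta=0$. As $\xi$ is invertible, it has the form $(y,z)=(f\eta,-f\xi)$ for a unique $f$. Consider the non-degenerate pairing in which $\langle f,f'\rangle$ is the coefficient of $[t]$ in $ff'$. In the relation given by $f$, the coefficient of $\xi_g$ is $\langle f,\sigma\xi_g\rangle$ and that of $\eta_g$ is $-\langle f,\sigma\eta_g\rangle$. So the relation is supported on $X$ exactly when $f$ is orthogonal to $\sigma(\EE\setminus X)$. This proves (\ref{duality}).

The map $X\mapsto\sigma(\EE\setminus X)$ sends the families defining
\[
r(h,h-1),\quad r(h-1,h),\quad r(h,h),\quad r(h-1,h-1)
\]
to those defining, respectively,
\[
r(h^*,h^*-1),\quad r(h^*-1,h^*),\quad r(h^*-1,h^*-1),\quad r(h^*,h^*).
\]
Add the four instances of (\ref{duality}) with signs $+,+,-,-$. The cardinalities cancel, and we get $\kappa_h=\kappa_{h^*}$.
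\end{proof}

\section{Counting complexity}\label{sec:complexity}

We reduce from the $\PS$-complete problem \cite{sm} of deciding the truth of a sentence
\[
\Phi=\exists z_{r-1}\forall y_{r-1}\cdots\exists z_0\forall y_0\ \varphi(y,z),\qquad r\ge1,
\]
where $\varphi$ is a Boolean formula. We read the Boolean variables as the binary digits of two integers $y=\sum2^iy_i$ and $z=\sum2^iz_i$.

The first step turns $\Phi$ into a connectivity problem. It is an explicit version of the layout of a formula as a series-parallel grid graph (cf.\ \cite{abcdr}). Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$, and define
\begin{align*}
F_1&:=\{(y,z+1): 0\le y,z<2^r,\ \varphi(y,z)\text{ holds}\}\ \cup\ \{(y,0):1\le y<2^r\},\\
F_2&:=\{(y,z): 0\le y\le2^r,\ 1\le z<2^r,\ \nu(z)<\nu(y)\}\ \cup\ \{(2^r,0)\}.
\end{align*}
Put $a=(1,0)$ and $b=(0,1)$. Let $\Lambda$ be the graph on $\{0,\dots,2^r\}^2$ with edges $\{p,p+a\}$ for $p\in F_1$ and $\{p,p+b\}$ for $p\in F_2$.

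\begin{lemma}\label{grid}
The vertex $(0,0)$ lies on no edge of $\Lambda$. The vertices $a$ and $b$ are connected in $\Lambda$ if and only if $\Phi$ is true.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $0\le j\le r$, and let $y',z'\in[0,2^r)$ be multiples of $2^j$. We call the subgraph induced on $[y',y'+2^j]\times[z'+1,z'+2^j]$ a block of order $j$. Its left and right sides are paths, because $\nu(z)<j$ for $z'<z<z'+2^j$. Say that the block is {\em open} if these two sides are connected inside it. A block of order $0$ is open exactly when $\varphi(y',z')$ holds.

Let $j\geq1$. Since $\nu(z'+2^{j-1})=j-1$, the lower and upper halves of the block are joined only along its two sides. Each half consists of two blocks of order $j-1$ with a common side. Hence the block is open if and only if there is a half in which both blocks are open. Choosing the half means choosing the digit $z_{j-1}$, and choosing a block in it means choosing $y_{j-1}$. By induction, the block of order $r$ is open if and only if $\Phi$ is true. Its left side contains $b$, and the remaining edges of $\Lambda$ form a path from $a$ to its right side.
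\end{proof}

From now on we regard $F_1$ and $F_2$ as subsets of $H:=(\Z/2^{r+2})^2$. Then $F_1$ and $-F_2$ are disjoint subsets of $H\setminus\{0\}$. Let $F_3$ be the rest of $H\setminus\{0\}$.

\begin{lemma}\label{weights}
From $\Phi$ we can construct in polynomial time a finite abelian group $G\supset H$, a binary basis of $G$ whose digits are computable in polynomial time, admissible weights, and elements $g_1,g_2\in G$, such that:
\begin{enumerate}
\item For $p\in H$ and $i=1,2$, we have $w(g_i+p)<w(g_i)$ if and only if $p\in F_i$.
\item The only solutions $(g,g')\in G^2$ of $w(g)-w(g')=w(g_1)-w(g_2)$ are $(g_1,g_2)$ and $(\omega-g_2,\omega-g_1)$.
\item $w(g_1)+w(g_2)\ne w(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following operation. Suppose that $G'$ has a binary basis $(e_i)$, that $Z$ is $\Z/2$ or $\Z/4$, and that elements $\gamma_i\in Z$ are given. Then the elements $(e_i,-\gamma_i)$, followed by $(0,1)$ and, if $Z=\Z/4$, by $(0,2)$, form a binary basis of $G'\times Z$. The digits of $(g,y)$ are those of $g$, followed by the binary digits of $y+\sum_is_i(g)\gamma_i\in Z$.

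The group $H$ has the binary basis $a,2a,4a,\dots,b,2b,4b,\dots$. Take a circuit of NAND gates, of polynomial size, that computes the indicator functions $f_1,f_2,f_3$ of $F_1,-F_2,F_3$ from the digits of $p\in H$. For bits $s$ and $s'$, the upper digit of $2+s+s'\in\Z/4$ is their NAND. So we apply the operation once for each gate, in the order of evaluation, with $Z=\Z/4$ and with $\gamma_i$ equal to the number of inputs of the gate that read the $i$-th digit. We obtain a group $G_0=H\times\Z/4\times\dots\times\Z/4$ with a binary basis $e_1^0,\dots,e^0_{N_0}$. Put $g_0=(0,2,\dots,2)$. For all $p\in H$, the digits of $g_0+p$ in certain fixed positions $i_1,i_2,i_3$ are $f_1(p),f_2(p),f_3(p)$.

Apply the operation $N_0+3$ more times with $Z=\Z/2$. Each time exactly one $\gamma_i$ is non-zero, and its index runs through $1,\dots,N_0,i_1,i_2,i_3$. This gives $G=G_0\times(\Z/2)^{N_0+3}$, with a binary basis $e_1,\dots,e_N$, where $N=2N_0+3$. Set
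\[
g_1:=(g_0;1,\dots,1;1,0,0),\qquad g_1':=(g_0;1,\dots,1;1,0,1),\qquad g_2:=\omega-g_1'.
\]
Let $p\in H$. In both $g_1+p$ and $g_1'+p$, the digits in positions $i$ and $N_0+i$ add up to $1$ for every $i\le N_0$. The last three digits are
\begin{equation}\label{lastdigits}
(1-f_1(p),\,f_2(p),\,f_3(p))\qquad\text{and}\qquad(1-f_1(p),\,f_2(p),\,1-f_3(p)),
\end{equation}
respectively. In particular, the digits of $g_1$ and $g_1'$ differ only in position $N$.

Define $w_i'=w'_{N_0+i}:=4^{N_0+1-i}$ for $i\le N_0$, and $w_i':=1$ for the last three indices. Our weights are
\[
w_i:=3^Nw_i'+3^{i-1},\qquad i=1,\dots,N.
\]
To see that they are admissible, note that $2e_i=0$ for $i>N_0$. For $i\le N_0$ we have $2e_i=(2e_i^0;0)$, whose digits in positions $j$ and $N_0+j$ vanish for all $j\le i$. Thus
\[
w'(2e_i)\le2\sum_{j=i+1}^{N_0}4^{N_0+1-j}+3\le w_i',
\]
and so $w(2e_i)<3^N(w_i'+1)\le2w_i$.

For all $g,g'\in G$ we have
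\begin{equation}\label{ternary}
w(g)-w(g')=3^N\big(w'(g)-w'(g')\big)+\sum_{i=1}^N\big(s_i(g)-s_i(g')\big)3^{i-1}.
\end{equation}
The last sum is less than $3^N/2$ in absolute value. So $w(g)-w(g')$ has the sign of $w'(g)-w'(g')$ whenever the latter is non-zero. By (\ref{lastdigits}),
\[
\begin{array}{c|ccc}
 & p\in F_1 & p\in-F_2 & p\in F_3\\ \hline
w'(g_1+p)-w'(g_1) & -1 & 1 & 1\\
w'(g_1'+p)-w'(g_1') & -1 & 1 & -1
\end{array}
\]
The first row proves (1) for $i=1$. The second proves it for $i=2$, because (\ref{complement}) gives $w(g_2+p)-w(g_2)=w(g_1')-w(g_1'-p)$.

By (\ref{ternary}) and the uniqueness of balanced ternary expansions, the number $w(g)-w(g')$ determines the vector $s(g)-s(g')$. Now $s_i(g_1)-s_i(g_2)=s_i(g_1)+s_i(g_1')-1$ equals $\pm1$ for $i<N$ and $0$ for $i=N$. So in (2) the first $N-1$ digits of $g$ and of $g'$ are forced, and their last digits are equal. This leaves exactly the two stated solutions. Finally, $w(\omega)-w(g_2)-w(g_1)=w(g_1')-w(g_1)=w_N$, which proves (3).
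\end{proof}

\begin{theorem}\label{reduction}
From $\Phi$ we can compute in polynomial time an integer $M$ and the exponents of three systems of $n+1$ binomials in $n$ variables, indexed by $\varepsilon=-1,0,1$, with the following properties. All binomials have degree at most $2$, and the last one has the form $x_i-c_{n+1}x_j$. Over any algebraically closed field, and for any vector of non-zero coefficients used in all three systems, the first $n$ binomials of each system have finitely many common zeros, and
\[
\Phi\text{ is true}\iff 2d_0-d_1-d_{-1}>M\iff 2\mu_0-\mu_1-\mu_{-1}>M .
\]
\end{theorem}

\begin{proof}
Consider first the systems $\Sigma_\varepsilon$ of \S\ref{sub:groups} for the data of Lemma~\ref{weights}, with arbitrary $c,c'\in k^*$. Their exponents have $O(N)$ bits and are computable in polynomial time.

By Lemma~\ref{weights}(2), $\cost(\xi_g)=\cost(\eta_{g'})$ holds only for $g=g'=0$ and for $g=g'=\omega-g_1-g_2$. The common costs are $h$ and $h^*$, and they are distinct by Lemma~\ref{weights}(3). Proposition~\ref{second} now gives
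\[
2C_0-C_1-C_{-1}=\kappa_h+\kappa_{h^*}=2\kappa_h .
\]
It also follows that $\xi_0$ and $\eta_0$ are the only members of $\EE$ of cost $h$.

Since $a,b\in H$, the vectors $\xi_g$ and $\eta_g$ are supported on the coset $g+H$. Ranks add over the cosets, so only the coset $H$ contributes to $\kappa_h$. By Lemma~\ref{weights}(1), its members of cost less than $h$ form the family
\[
X=\{\xi_p:p\in F_1\}\cup\{\eta_p:p\in F_2\}.
\]
Therefore
\[
\kappa_h=\rk(X\cup\{\xi_0\})+\rk(X\cup\{\eta_0\})-\rk(X\cup\{\xi_0,\eta_0\})-\rk X .
\]
For each vertex $p=(y,z)$ of $\Lambda$ put $[p]':=(cu)^y(c')^z[p]$. Up to non-zero factors, the vectors $\xi_p$ and $\eta_p$ that occur here are $[p]'-[p+a]'$ and $[p]'-[p+b]'$. So $X$ consists of the incidence vectors of the edges of $\Lambda$, while $\xi_0$ and $\eta_0$ are those of new edges from $(0,0)$ to $a$ and to $b$. As $(0,0)$ lies on no edge of $\Lambda$, each new edge alone raises the rank by one. Together they raise it by one if $a$ and $b$ are connected in $\Lambda$, and by two otherwise. By Lemma~\ref{grid}, $\kappa_h=1$ if $\Phi$ is true and $\kappa_h=0$ if it is false. Theorem~\ref{formula} yields
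\[
2d_0-d_1-d_{-1}=2\mu_0-\mu_1-\mu_{-1}=2M\kappa_h+\theta,\qquad|\theta|\le2|G|=M/2 .
\]
This proves the two equivalences for the systems $\Sigma_\varepsilon$.

Next we lower the degrees. Add a variable $v$ and the binomial $v-\tau^{2+\varepsilon}$, and replace $P_\varepsilon$ by $vP_{-2}$. The three systems now differ only in the added binomial, and none of their monomials is constant. By repeated squaring, make a list of monomials, of polynomial length, that begins with the variables, contains every monomial of the three systems, and in which each later entry is a product of two earlier ones. For each later entry introduce a variable $y$ and a binomial $y-y'y''$, where $y'$ and $y''$ are the variables of its factors. In the old binomials, replace each monomial by its variable, and list $Q$ last. We have added as many variables as equations, and the binomials have the required form.

Finally, give these three systems any common vector of non-zero coefficients. Eliminating the new variables is an isomorphism of quotient rings that preserves the origin, with or without the last equation. Up to scalar factors, it returns the binomials of $\Sigma_\varepsilon$ with some non-zero coefficients that do not depend on $\varepsilon$. Rescaling $x_N,x_{N-1},\dots,x_1$ in turn makes the coefficients in (\ref{carry}) equal to $1$. We are then in the case already treated, and the finiteness assertion follows from Theorem~\ref{formula}.
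\end{proof}

\begin{theorem}\label{main}
Fix $e\ge0$, and consider all systems \textup{(\ref{system})} with rational coefficients and $m=n+e$.
\begin{enumerate}
\item Computing $D$ is $\#P$-complete.
\item If $e=0$, computing $d$ is $\#P$-complete, and the multiplicity of a given isolated solution can be computed in polynomial time.
\item If $e\ge1$, computing $d$ is $\PS$-complete, and so is computing $\mu$ when the origin is an isolated solution. This remains true for systems of degree at most $2$ with all $c_j=1$ whose first $n$ binomials have finitely many common zeros.
\end{enumerate}
Assertions \textup{(1)} and \textup{(3)} also hold when $m$ is unrestricted.
\end{theorem}

\begin{proof}
By Lemma~\ref{names}, each isolated solution has a unique description of polynomial length, consisting of its support and the names of its non-zero coordinates. By Theorem~\ref{decide}, these descriptions can be recognized in polynomial time. Hence $D\in\#P$. If $m=n$, then $d$ counts the pairs $(\lambda,i)$ with $\lambda$ isolated and $1\le i\le\mu_\lambda$. Proposition~\ref{square} then gives $d\in\#P$, as well as the last assertion of (2). The upper bound in (3) is Proposition~\ref{space}.

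For the lower bounds, we may increase $e$ by repeating an equation. The $\#P$-hardness in (1) and (2) is due to Cattani and Dickenstein \cite[Theorem~4.3]{cd}, whose proof uses square systems with all $c_j=1$ and finitely many solutions. The $\PS$-hardness in (3) is Theorem~\ref{reduction}.
\end{proof}

\section{Applications}\label{sec:applications}

When all $c_j=1$, the ring $\C[x]/\JJ$ is the algebra of the commutative monoid with generators $x_1,\dots,x_n$ and relations $x^{\alpha_j}=x^{\beta_j}$. This monoid is finite exactly when $\VV$ is, and its order is then $d$. Theorems~\ref{decide} and~\ref{main} give the following.

\begin{corollary}
Finiteness of a finitely presented commutative monoid is decidable in polynomial time. Computing the order of a finite commutative monoid on $n$ generators is $\#P$-complete if it is given by $n$ relations, and $\PS$-complete if it is given by $n+1$ relations.
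\end{corollary}

Suppose again that all $c_j=1$, and that the origin is an isolated solution. The dual of the local ring at the origin is the space of finitely supported functions on $\N^n$ that are constant on the congruence classes defined by the relations. So $\mu$ is the number of bounded classes. It is also the dimension of the space of polynomial solutions of the differential equations $\partial^{\alpha_j}f=\partial^{\beta_j}f$ \cite[Chapter~10]{stu}. Dickenstein, Matusevich and Miller \cite{dmm} point out that \cite{cd} counts the bounded classes for zero-dimensional complete intersections, and they leave their combinatorial computation in general as an open problem. Theorem~\ref{main} shows where the difficulty begins.

\begin{corollary}
For systems with all $c_j=1$ and an isolated solution at the origin, the number of bounded congruence classes, or equivalently of independent polynomial solutions of the associated differential equations, is computable in polynomial time if $m=n$. Computing it is $\PS$-complete if $m=n+1$, even for equations of order at most $2$.
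\end{corollary}

Finally, Andrews, Garg and Schost \cite[Theorem~1.4]{ags} proved that the number of distinct solutions of a zero-dimensional polynomial system over $\Q$ or a finite field is computable in polynomial time with an oracle in the counting hierarchy $\mathrm{CH}$. Theorem~\ref{reduction} is valid over all these fields and limits any extension of their result to multiplicities.

\begin{corollary}
Let $k$ be any field. Unless $\mathrm{CH}=\PS$, no polynomial-time algorithm with an oracle in $\mathrm{CH}$ computes $\dim_kk[x_1,\dots,x_n]/J$ for all zero-dimensional ideals $J$ given by $n+1$ generators $x^{\alpha_j}-x^{\beta_j}$ of degree at most $2$.
\end{corollary}

Under the same assumption, the formula for $d$ in \cite[Theorem~3.15]{cd} has no analogue for $n+1$ binomials. Even if signs are allowed, $d$ cannot be written as a sum, indexed by the words of a given polynomial length, of integers computable in polynomial time.

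\begin{thebibliography}{99}

\bibitem{av} D. Adrovic and J. Verschelde. Computing all affine solution sets of binomial systems. arXiv:1405.0320.

\bibitem{abcdr} E. Allender, D. A. M. Barrington, T. Chakraborty, S. Datta, and S. Roy. Planar and grid graph reachability problems. {\em Theory Comput. Syst.} 45 (2009).

\bibitem{ags} R. Andrews, A. Garg, and \'E. Schost. Hilbert's Nullstellensatz is in the counting hierarchy. arXiv:2602.17904.

\bibitem{bds} E. Bach, J. Driscoll, and J. Shallit. Factor refinement. {\em J. Algorithms} 15 (1993).

\bibitem{bayer} D. Bayer. {\em The division algorithm and the Hilbert scheme}. Ph.D. thesis, Harvard University, 1982.

\bibitem{bl} P. B\"urgisser and M. Lotz. The complexity of computing the Hilbert polynomial of smooth equidimensional complex projective varieties. {\em Found. Comput. Math.} 7 (2007).

\bibitem{cd} E. Cattani and A. Dickenstein. Counting solutions to binomial complete intersections. {\em J. Complexity} 23 (2007). Numbering as in arXiv:math/0510520.

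\bibitem{dmm} A. Dickenstein, L. F. Matusevich, and E. Miller. Combinatorics of binomial primary decomposition. {\em Math. Z.} 264 (2010).

\bibitem{es} D. Eisenbud and B. Sturmfels. Binomial ideals. {\em Duke Math. J.} 84 (1996).

\bibitem{girsw} D. Grigoriev, A. Iosif, H. Rahkooy, T. Sturm, and A. Weber. Efficiently and effectively recognizing toricity of steady state varieties. arXiv:1910.04100.

\bibitem{hlw} A. E. Holroyd, L. Levine, and P. Winkler. Abelian logic gates. {\em Combin. Probab. Comput.} 28 (2019).

\bibitem{kb} R. Kannan and A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. {\em SIAM J. Comput.} 8 (1979).

\bibitem{mayr} E. W. Mayr. Some complexity results for polynomial ideals. {\em J. Complexity} 13 (1997).

\bibitem{mm} E. W. Mayr and A. R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. {\em Adv. Math.} 46 (1982).

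\bibitem{sm} L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. In {\em Proc. 5th ACM Symposium on Theory of Computing}, 1973.

\bibitem{stu} B. Sturmfels. {\em Solving systems of polynomial equations}. CBMS Regional Conference Series 97, Amer. Math. Soc., 2002.

\end{thebibliography}

\end{document}
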